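\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tC}{\widetilde{C}}

\title[Sharp linear control for SQG with generic noise]{Sharp linear control of solutions to the surface quasi-geostrophic equation with generic additive noise}
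\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the surface quasi-geostrophic equation with dissipation $\nu\Lambda^\gamma$ and generic additive noise has solutions that are bounded linearly by the stochastic convolution $z$. Bechtold, Lange and Wichmann obtained such a bound in $B^{1/2}_{\infty,1}$ when $z$ has more than $3/2$ derivatives in space and is H\"older continuous in time. We prove it for $z\in B^{1/2}_{\infty,2}$, with no modulus of continuity in time and no additive constant. We then show that linear control in $B^s_{\infty,1}$, $s\geq 1/2$, holds if and only if $s<1$ and either $\nu=0$ or $\gamma<2-s$. In this range the bound is pathwise, the solution is adapted, and no derivative is lost. Outside this range the bound fails for a noise with smooth paths.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the surface quasi-geostrophic (SQG) equation on the torus $\T^2=(\R/2\pi\Z)^2$,
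\begin{equation}\label{sqg}
\partial_t\theta+u\cdot\nabla\theta=-\nu\Lambda^\gamma\theta+\Lambda^\delta\dot W,\qquad u=\cR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta .
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $\nu,\gamma\geq0$, $\delta\in\R$, and $W$ is a process on a probability space with a complete filtration. The noise enters through
\[
z_t=\int_0^te^{-\nu(t-t')\Lambda^\gamma}\Lambda^{\delta-1}\dd W_{t'},
\]
extended by zero to $t<0$. Write $N(a,b)=\frac12(\cR^\perp a\cdot\nabla b+\cR^\perp b\cdot\nabla a)$. The equation for $g=\Lambda^{-1}\theta-z$ is
\begin{equation}\label{main}
\partial_t\Lambda g+\nu\Lambda^{1+\gamma}g+N\big(\Lambda(g+z),\Lambda(g+z)\big)=0\quad\text{in }\R\times\T^2 .
\end{equation}

\begin{definition}\label{def}
A process with values in the real mean-free distributions on $\T^2$ is \emph{admissible} if it is adapted, vanishes for $t<0$ and has c\`adl\`ag Fourier coefficients. Let $z$ be admissible and locally bounded in $\dot H^{1/2}$. A \emph{weak solution} is a process $g$ with paths in $C(\R;\dot H^{1/2})$ that almost surely satisfies \eqref{main} in distributions, with $N$ extended to $\dot H^{-1/2}$ by \eqref{Nhat}.
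\end{definition}

The main theorem of Bechtold, Lange and Wichmann \cite[Theorem 1.2]{BLW} gives, for $\gamma<3/2$, $m\geq1$ and $\alpha>0$, a weak solution with
\begin{equation}\label{blw}
\norm{g}_{L^{2m}_\omega C_\loc B^{1/2}_{\infty,1}}\leq C\big([z]_{L^{2m}_\omega C^\alpha_\loc C^{1+}_x}+\norm{z}_{L^{2m}_\omega C_\loc C^{3/2+}_x}+1\big)
\end{equation}
whenever the right-hand side is finite. Our first result replaces this side by a single, much weaker norm. The notation is explained in Section~\ref{sec:not}.

\begin{theorem}\label{thmA}
Let $\nu=0$ or $\gamma<3/2$, and let $m\in[1,\infty)$. Let $z$ be admissible, with c\`adl\`ag paths in $B^{1/2}_{\infty,2}$ and $\norm{z}_{L^m_\omega C_\loc B^{1/2}_{\infty,2}}<\infty$. Then there is an adapted weak solution $g\in C(\R;B^{1/2}_{\infty,1})$, vanishing for $t\leq0$, such that
\[
\norm{g}_{L^m_\omega C_\loc B^{1/2}_{\infty,1}}\leq C\norm{z}_{L^m_\omega C_\loc B^{1/2}_{\infty,2}},\qquad C=C(\gamma,\nu).
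\]
\end{theorem}

Our second result identifies all regularities and dissipations for which linear control holds. It uses the Chemin--Lerner norm
\[
\norm{z}_{\tC_tB^s_{\infty,1}}=\sum_{j\geq0}2^{js}\sup_{t'\in[t,t+1]}\norm{\Delta_jz(t')}_{L^\infty},
\]
which lies between the norms of $C_tB^s_{\infty,1}$ and $C_tC^{s+}_x$.

\begin{theorem}\label{thmB}
Let $s\geq1/2$ and consider the condition
\begin{equation}\label{range}
s<1\qquad\text{and}\qquad(\nu=0\ \text{ or }\ \gamma<2-s).
\end{equation}
\begin{enumerate}
\item[(a)] Suppose \eqref{range} holds. Let $z$ be admissible with $\norm{z}_{\tC_tB^s_{\infty,1}}<\infty$ almost surely for every $t$. Then there is an adapted weak solution $g\in C(\R;B^s_{\infty,1})$, vanishing for $t\leq0$, such that almost surely, for all $t$,
\begin{equation}\label{pathwise}
\norm{g}_{\tC_tB^s_{\infty,1}}\leq C\Big(1+\sum_{i\geq0}e^{-i}\norm{z}_{\tC_{t-i}B^s_{\infty,1}}\Big),\qquad C=C(s,\gamma,\nu).
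\end{equation}
\item[(b)] Suppose \eqref{range} fails. Let $m\in[1,\infty)$, $\alpha\in(0,1)$ and $M\in\N$. There is a noise $W$ with smooth paths and $z\in L^m_\omega C^\alpha_\loc C^M_x$ such that no weak solution $g\in C(\R;B^s_{\infty,1})$ with $g(0)=0$ has finite norm in $L^m_\omega C_\loc B^s_{\infty,1}$. If $\nu>0$, this holds without the condition $g(0)=0$.
\end{enumerate}
\end{theorem}

These statements compare with \eqref{blw} as follows.
\begin{itemize}
\item More than one derivative of $z$ is saved, and $z$ may jump in time. The space $B^{1/2}_{\infty,2}$ is the largest space $B^s_{\infty,r}$ contained in $\dot H^{1/2}$, where Definition~\ref{def} applies.
\item The regularity of $g$ matches that of $z$ for every exponent in \eqref{range}. For $\nu=0$ or $\gamma\leq1$ this is the whole range below the Onsager exponent $s=1$.
\item The bound \eqref{pathwise} needs no moments of $z$. It transfers all moments and tails that $z$ does have to one and the same solution.
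\item Taking $s=1/2$ in (b) shows that \eqref{blw} is false for $\nu>0$ and $\gamma\geq3/2$. Moreover, the right-hand sides of our bounds cannot be made sublinear, nor can they involve fewer derivatives (Proposition~\ref{prop:lower}).
\end{itemize}
We do not treat Besov spaces with finite integrability exponent, nor the endpoint spaces $B^1_{\infty,r}$ with $r>1$.

\subsection{Literature on SQG}
Global weak solutions of the deterministic equation are due to Resnick \cite{Res} and Marchand \cite{Mar}. Buckmaster, Shkoller and Vicol \cite{BSV} proved non-uniqueness with $\Lambda^{-1}\theta\in C^s$ for $s<4/5$ and $\gamma<2-s$. Other schemes were found by Isett and Ma \cite{IM21} and by Cheng, Kwon and Li \cite{CKL}. For $\nu=0$, the Hamiltonian $\norm{\theta}^2_{\dot H^{-1/2}}$ is conserved if $\theta\in L^3_{t,x}$ \cite{IV}. Dai, Giri and Radu \cite{DGR} and Isett and Looi \cite{IL} constructed non-conservative solutions for every $s<1$, using the Newton--Nash iteration of Giri and Radu \cite{GR}. Flexibility in Lebesgue spaces was recently obtained by Bru\`e, Jin and Nguyen \cite{BJN}, and for all $p<3$ by Dai \cite{Dai}.

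Our construction owes several ideas to these works. The double divergence form of $N$ and the bilinear microlocal expansion come from \cite{BSV,IM21,IM24,DGR}. Separating waves in time by means of a temporal corrector goes back to Cheskidov and Luo \cite{CL}, and iterating the corrector finitely often is the Newton step of \cite{GR,DGR,IL}. The correctors in \cite{Dai}, like ours, use no time derivative of the residual.

\subsection{Stochastic convex integration results}
Non-uniqueness for SQG with spatially regular Wiener noise was studied in \cite{Yam,WY}. Hofmanov\'a, Zhu and Zhu \cite{HZZ} treated rough spatial noise. Together with Luo \cite{HLZZ} they treated cylindrical Wiener noise for $\delta<1/4$ and $\gamma<3/2$, using Gaussian renormalization. The latter two works and \cite{BLW} build on \cite{CKL} and gain a small amount of regularity over $s=1/2$. Moment estimates within a convex integration scheme were introduced in \cite{CDZ}. For the stochastic three-dimensional Euler equations, the Onsager exponent was reached in \cite{LLZ}.

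To obtain \eqref{pathwise} we run each step on a random clock whose speed is the current size of the data. The amplitudes of the waves are set by feedback from the last tick of this clock. The feedback is stable even if the data grow suddenly (Lemma~\ref{lem:feedback}), so nothing needs to be mollified in time or stopped. Keeping the ratio of consecutive frequencies fixed then avoids any loss of derivatives.

\subsection{Structure of the paper}
Section~\ref{sec:not} fixes notation. Section~\ref{sec:ci} contains the construction and proves Theorems~\ref{thmA} and~\ref{thmB}(a). Section~\ref{sec:ex} treats concrete noises, including the counterexamples of Theorem~\ref{thmB}(b). Section~\ref{sec:cons} collects consequences. The appendix contains a comparison lemma.

\section{Notation and preliminaries}\label{sec:not}
We write $\norm{\cdot}$ for the supremum norm in space, with the maximum norm on vector values, and $a=\sum_k\hat a(k)e^{\ii k\cdot x}$. A function has \emph{degree at most} $\lambda$ if its Fourier support lies in $\{|k|\leq\lambda\}$. Fix a radial $\psi\in C^\infty(\R^2;[0,1])$ with $\psi=1$ for $|k|\leq1$ and $\psi=0$ for $|k|\geq2$. Let $P_{\leq\lambda}$ have symbol $\psi(k/\lambda)$, and put $\Delta_j=P_{\leq2^j}-P_{\leq2^{j-1}}$ for $j\geq0$. For mean-free $a$ we have $a=\sum_j\Delta_ja$, and we set
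\[
\norm{a}_{B^s_{\infty,r}}=\big\lVert(2^{js}\norm{\Delta_ja})_j\big\rVert_{\ell^r},\qquad B^s=B^s_{\infty,1},\qquad \norm{a}^2_{\dot H^s}=\sum_k|k|^{2s}|\hat a(k)|^2 .
\]
For a Banach space $X$, the norms $\norm{\cdot}_{C_tX}$, $\norm{\cdot}_{C^\alpha_tX}$ and the seminorm $[\cdot]_{C^\alpha_tX}$ refer to the interval $[t,t+1]$. The first is the supremum norm and is also used for c\`adl\`ag paths. As in \cite{BLW},
\[
\norm{a}_{L^m_\omega C_\loc X}=\sup_{t\in\R}\big\lVert\norm{a}_{C_tX}\big\rVert_{L^m(\Omega)},
\]
and likewise for $C^\alpha_\loc$ and $\tC_\loc$.

We use Bernstein's inequalities and the following standard kernel estimates, see \cite[Chapter 2]{BCD}. A smooth homogeneous multiplier of order $\beta$ has norm $\lesssim\lambda^\beta$ on bounded functions with frequencies $|k|\sim\lambda$. For $\gamma\ge0$ and $a$ of degree at most $\lambda$, $\norm{\Lambda^\gamma a}\lesssim\lambda^\gamma\norm{a}$. Finally,
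\begin{equation}\label{heat}
\norm{e^{-t\Lambda^\gamma}\Delta_ja}\lesssim e^{-ct2^{j\gamma}}\norm{\Delta_ja}.
\end{equation}

With $k^\perp=(-k_2,k_1)$, the bilinear symbol of $N$ is
\begin{equation}\label{symbol}
\tfrac12\,k^\perp\!\cdot l\,\big(|l|^{-1}-|k|^{-1}\big).
\end{equation}
Its modulus is at most $|n|^2/(2\max(|k|,|l|))$, where $n=k+l$. By Cauchy--Schwarz,
\begin{equation}\label{Nhat}
|\widehat{N(a,b)}(n)|\leq|n|^{3-2s}\norm{a}_{\dot H^{s-1}}\norm{b}_{\dot H^{s-1}},\qquad \tfrac12\leq s\leq1 .
\end{equation}
Put
\[
d(n)=(n_1n_2,\,n_2^2-n_1^2),\quad e(v)=(v_1^2-v_2^2,\,v_1v_2),\quad \mathfrak m(k,l)=\frac{e(k-l)}{4|k||l|(|k|+|l|)} .
\]
Since $d(n)\cdot e(v)=(v\cdot n)(v^\perp\cdot n)$, the symbol \eqref{symbol} equals $d(k+l)\cdot\mathfrak m(k,l)$. Thus $N=\cD Q$, where $Q$ is the bilinear operator with symbol $\mathfrak m$, and $\widehat{\cD R}(n)=d(n)\cdot\hat R(n)$ for $\R^2$-valued $R$. Note that
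\begin{equation}\label{diag}
\mathfrak m(k,k)=0,\qquad\mathfrak m(k,-k)=\frac{e(k)}{2|k|^3}.
\end{equation}
On mean-free scalars, $\cD$ has the right inverse $\cD^{-1}$ with symbol $d/|d|^2$, of order $-2$. Define
\[
S(a,b)=\sum_{|j-k|\leq2}Q(\Delta_ja,\Delta_kb)+\sum_{|j-k|>2}\cD^{-1}N(\Delta_ja,\Delta_kb).
\]

\begin{lemma}\label{lem:S}
We have $N=\cD S$ and
\begin{gather}
\norm{S(a,b)}\lesssim\min\Big\{\norm{a}_{B^0}\norm{b}_{B^{-1}},\ \norm{a}_{B^{-1/2}_{\infty,2}}\norm{b}_{B^{-1/2}_{\infty,2}}\Big\},\label{S}\\
\norm{\Delta_nN(a,b)}\lesssim2^{2n}\sum_{j\vee k\geq n-3}2^{-(j\vee k)}\norm{\Delta_ja}\norm{\Delta_kb}.\label{Nblock}
\end{gather}
\end{lemma}
\begin{proof}
The $(j,k)$ summand of $S$ is bounded by $C2^{-(j\vee k)}\norm{\Delta_ja}\norm{\Delta_kb}$. For $|j-k|\leq2$ this follows by scaling, since $\mathfrak m$ is homogeneous of order $-1$ and smooth on products of annuli. For $|j-k|>2$ the output has frequency $\sim2^{j\vee k}$, so $N$ costs one derivative and $\cD^{-1}$ gains two. Summation gives \eqref{S}, where the second bound uses $2^{-(j\vee k)}=2^{-j/2}2^{-k/2}2^{-|j-k|/2}$. The summand has degree at most $2^{(j\vee k)+2}$, which gives \eqref{Nblock}.
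\end{proof}

For a non-negative c\`adl\`ag function $x$ on $[0,\infty)$ we set
\[
x^*(t)=\sup_{0\leq t'\leq t}e^{t'-t}x(t').
\]
This operation is subadditive, preserves adaptedness and the c\`adl\`ag property, and satisfies $(\sqrt{xy})^*\leq\sqrt{x^*y^*}$. We have $x^*=x$ exactly when $e^tx(t)$ is non-decreasing.

\section{Convex integration}\label{sec:ci}
We construct $\Lambda g$ as a sum of trigonometric polynomials whose partial sums solve the equation up to a residual $\cD R$. The argument has three parts:
\begin{enumerate}
\item the construction of one perturbation,
\item the estimate of the new residual,
\item the choice of parameters and the insertion of the noise.
\end{enumerate}

\subsection{Building blocks}\label{sec:blocks}
Fix an integer $\Gamma\geq3$ and a power of two $L$, sufficiently large in terms of $\Gamma$. For $\lambda\in\N$ put
\[
K=L^\Gamma,\qquad\mu=L\lambda,\qquad\kappa=K\lambda .
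\]
Until the end of Section~\ref{sec:proof}, implicit constants depend only on $\Gamma$, $\gamma$ and the order of derivatives, and not on $L$. We work on $t\geq0$, the symbol $\partial_t$ denotes the right derivative, and all estimates are pointwise in $(\omega,t)$.

The input consists of three adapted c\`adl\`ag processes: a mean-free scalar $\theta$ of degree at most $2\lambda$, an $\R^2$-valued residual $R$ of degree at most $4\lambda$, and a positive number $A=A(t)$. We require
\begin{gather}
A^*=A,\qquad\lambda A\geq1+K\nu\kappa^\gamma,\tag{R1}\label{R1}\\
\norm{\theta}_{B^0}\leq A,\qquad\norm{R}\leq A^2/\kappa.\tag{R2}\label{R2}
\end{gather}
The velocity $u=\cR^\perp\theta$ then satisfies $\norm{\nabla^nu}\lesssim\lambda^nA$ for $n\geq0$.

\subsubsection{Clock}
Let $T(t)=L\mu\int_0^tA$ and $t_j=T^{-1}(j)$ for $j\in\N_0$. The $t_j$ are stopping times increasing to infinity. By \eqref{R1}, $t_{j+1}-t_j\leq L^{-2}$, and therefore
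\begin{equation}\label{mono}
A(t')\leq\varrho A(t)\quad\text{for }t_j\leq t'\leq t\leq t_{j+1},\qquad\varrho=1.1 .
\end{equation}
No reverse inequality is assumed. For any process $H$, write $H^\flat(t)=H(t_j)$ when $t\in[t_j,t_{j+1})$. Fix non-negative $\chi_1,\chi_2\in C_c^\infty((0,1))$ with disjoint supports and $\int\chi_i^2=1$, and extend them with period one.

\subsubsection{Phases}
Let $\xi_1=(1,0)$ and $\xi_2=(1,1)$, so that $e(\xi_1),e(\xi_2)$ is the standard basis of $\R^2$. On $[t_j,t_{j+1})$ let $\phi_i$ solve
\[
\partial_t\phi_i+u\cdot\nabla\phi_i=0,\qquad\phi_i(t_j,x)=\xi_i\cdot x .
\]
In the variables $(T,\lambda x)$, the periodic function $\varphi=\lambda(\phi_i-\xi_i\cdot x)$ solves $\partial_T\varphi+\tilde u\cdot\nabla\varphi=-\tilde u\cdot\xi_i$ on a unit interval, with zero initial value. Here $\tilde u=u/(L^2A)$ is $O(L^{-2})$ in every $C^n$. Differentiating the equation and applying Gr\"onwall's lemma gives
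\begin{equation}\label{phase}
\norm{\nabla^n(\nabla\phi_i-\xi_i)}\lesssim L^{-2}\lambda^n,\qquad n\geq0 .
\end{equation}
Let $E$ be the $2\times2$ matrix with columns $|\xi_i|^3|\nabla\phi_i|^{-3}e(\nabla\phi_i)-e(\xi_i)$, and let $\tilde E=P_{\leq\mu}E$. By \eqref{phase}, $\norm{\nabla^nE}\lesssim L^{-2}\lambda^n$. Hence
\begin{equation}\label{E}
\norm{\tilde E}\lesssim L^{-2},\qquad\norm{E-\tilde E}\lesssim\mu^{-\Gamma}\norm{\nabla^\Gamma E}\lesssim K^{-1}.
\end{equation}

\subsubsection{Feedback}
For $\R^2$-valued $H$ define
\[
(\cK H)_i=L\mu A^\flat\chi_i(T)^2H_i^\flat,\qquad i=1,2 .
\]
Let $\cG F$ denote the continuous solution of $\partial_tH+\cK H=F$, $H(0)=0$. Both operators are linear with coefficients independent of $x$, so they preserve degrees.

\begin{lemma}\label{lem:feedback}
If $\norm{F}\leq cA^2$ at all times for a constant $c>0$, then $\norm{\cG F}\leq4cA/(L\mu)$ and $\norm{\cK\cG F}\lesssim cA^2$.
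\end{lemma}
\begin{proof}
Let $H=\cG F$. On $[t_j,t_{j+1}]$ we have
\[
H_i(t)=(1-\beta_i(t))H_i(t_j)+\int_{t_j}^tF_i,\qquad\beta_i(t)=\int_{t_j}^t\frac{A(t_j)}{A}\chi_i(T)^2\dd T .
\]
By \eqref{mono} and $\int_{t_j}^{t_{j+1}}A=1/(L\mu)$, the integral of $F_i$ is bounded by $c\varrho A(t)/(L\mu)$. Put $r=A(t_j)/A(t_{j+1})\leq\varrho$. Again by \eqref{mono}, $0\leq\beta_i\leq\varrho$ and $\beta_i(t_{j+1})\geq r/\varrho$. Consequently
\[
r\,|1-\beta_i(t_{j+1})|\leq\max\{r(1-r/\varrho),\ \varrho(\varrho-1)\}\leq\tfrac12 .
\]
The numbers $y_j=L\mu\norm{H(t_j)}/(cA(t_j))$ thus obey $y_0=0$ and $y_{j+1}\leq y_j/2+\varrho$. So $y_j\leq2\varrho$. Since $|1-\beta_i|\leq1$, we obtain $L\mu\norm{H(t)}\leq(2\varrho^2+\varrho)cA(t)\leq4cA(t)$. The second claim follows from $A^\flat\leq\varrho A$.
\end{proof}

\subsubsection{Corrector}
Put $\rho_i=16\kappa^{-1}(A^\flat\chi_i(T))^2$, so that $\rho=(\rho_1,\rho_2)$ is constant in space. Define
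\[
\cM H=2S(\theta,\cD H)+\tilde E\,\cK H,\qquad F_0=-R-\tilde E\rho,\qquad F_{n+1}=-\cM\cG F_n,
\]
and set
\[
H=\sum_{n=0}^{\Gamma-1}\cG F_n,\qquad h=\cD H,\qquad b=\rho+\cK H .
\]
For $n\leq\Gamma$, the degree of $F_n$ is at most $2(n+1)\mu\leq\kappa$. If $\norm{F_n}\leq cA^2$ at all times, then \eqref{S}, \eqref{E} and Lemma~\ref{lem:feedback} give
\[
\norm{F_{n+1}}\lesssim A\mu\norm{\cG F_n}+L^{-2}cA^2\lesssim cA^2/L .
\]
Also $\norm{F_0}\leq(1+CL^{-2})A^2/\kappa$. For large $L$ we conclude that
\begin{equation}\label{H}
\norm{H}\leq\frac{8A}{L\mu\kappa},\qquad\norm{F_\Gamma}\lesssim\frac{A^2}{K\kappa}.
\end{equation}
Since $H$ has degree $\lesssim\mu$,
\begin{equation}\label{h}
\norm{h}_{B^0}\lesssim\mu^2\norm{H}\lesssim A/K,\qquad\norm{h}_{B^{-1}}\lesssim\mu\norm{H}\lesssim A/\kappa .
\end{equation}
The sum defining $H$ telescopes to $(\partial_t+\cK+\cM)H=F_0-F_\Gamma$, that is,
\begin{equation}\label{newton}
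\partial_tH+2S(\theta,h)+R+(\mathrm{Id}+\tilde E)b=\rho-F_\Gamma .
\end{equation}

\subsubsection{Waves}
Define
\[
a_i=|\xi_i|^{3/2}A^\flat\chi_i(T)\big(16+L\mu\kappa H_i^\flat/A^\flat\big)^{1/2},\qquad\text{so that}\quad a_i^2=\kappa|\xi_i|^3b_i .
\]
By \eqref{H}, the radicand takes values in $[8,24]$. It has degree $\lesssim\mu$ and is constant in time on each $[t_j,t_{j+1})$. Therefore
\begin{equation}\label{amp}
\norm{a_i}\lesssim A,\qquad\norm{\nabla a_i}\lesssim\mu A,\qquad\norm{(\partial_t+u\cdot\nabla)a_i}\lesssim L\mu A^2 .
\end{equation}
Let $\pi_i(k)=\psi(4(k-\xi_i))$, and let $\Pi_i$ have symbol $\pi_i(k/\kappa)$. The perturbation is
\[
p=h+w,\qquad w=2\operatorname{Re}\sum_{i=1}^2\Pi_iV_i,\qquad V_i=a_ie^{\ii\kappa\phi_i}.
\]
The wave $w$ has frequencies $\kappa/2\leq|k|\leq2\kappa$ and satisfies $\norm{w}\lesssim A$. At any time at most one $V_i$ is non-zero, and both vanish near every $t_j$. Hence $p$ is locally Lipschitz in time, its right derivative is c\`adl\`ag, and $p(0)=0$.

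On the event $\{t_j\leq t<t_{j+1}\}$, all these objects at time $t$ arise from $(A,\theta,R)|_{[0,t]}$ by finitely many measurable operations. These are evaluation at $t_0,\dots,t_j,t$, integration in time, solution of the characteristic equation of $u$, and continuous operations in space. All objects are therefore adapted.

\subsection{The residual in terms of the control parameters}

\begin{proposition}\label{prop:step}
Assume \eqref{R1} and \eqref{R2}. The perturbation $p$ is mean-free of degree at most $2\kappa$. There is an adapted c\`adl\`ag $R'$ of degree at most $4\kappa$ such that
\begin{equation}\label{stepeq}
\partial_tp+\nu\Lambda^\gamma p+N(p,p+2\theta)+\cD R=\cD R',
\end{equation}
and
\begin{equation}\label{stepest}
\norm{p}_{B^0}+\kappa\norm{p}_{B^{-1}}\lesssim A,\qquad\norm{R'}\lesssim L^2\frac{A^2}{K\kappa}.
\end{equation}
\end{proposition}

Thus one step multiplies the frequency by $L^\Gamma$, while \eqref{R2} is restored by multiplying $A$ by $CL$ only.

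\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:proof}
The bound on $p$ follows from \eqref{h} and the properties of $w$. Write $\mathfrak e=A^2/(K\kappa)=\lambda A^2/\kappa^2$.

\subsubsection{Decomposition of the new residual}
By \eqref{newton} and $\cD\rho=0$, equation \eqref{stepeq} holds with $R'=R_{\rm osc}+R_{\rm tr}+R_{\rm cor}+R_{\rm dis}$, where
\begin{align*}
R_{\rm osc}&=Q(w,w)-(\mathrm{Id}+\tilde E)b,&R_{\rm tr}&=\cD^{-1}\big(\partial_tw+u\cdot\nabla w+\cR^\perp w\cdot\nabla\theta\big),\\
R_{\rm cor}&=S(h,h+2w)-F_\Gamma,&R_{\rm dis}&=\nu\Lambda^\gamma(H+\cD^{-1}w).
\end{align*}
Each term is adapted, c\`adl\`ag and of degree at most $4\kappa$.

\subsubsection{Oscillation error}
Fix a time. If both $\chi_i(T)$ vanish, then $R_{\rm osc}=0$. Otherwise let $i$ be the active index and drop it from $V,a,\phi,\pi,\Pi$. Write $V^+=V$ and $V^-=\overline V$. Let $G_\pm$ be the Schwartz function on $\R^4$ with Fourier transform $\mathfrak m(k,l)\pi(k)\pi(\pm l)$. By homogeneity,
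\[
Q\big(\Pi V,(\Pi V)^\pm\big)(x)=\frac1\kappa\iint G_\pm(y,y')\,V(x-y/\kappa)\,V^\pm(x-y'/\kappa)\dd y\dd y' .
\]
Taylor's formula, \eqref{phase} and \eqref{amp} give
\[
\big|V(x-y/\kappa)-V(x)e^{-\ii\nabla\phi(x)\cdot y}\big|\lesssim A\frac\mu\kappa(|y|+|y|^2).
\]
Moreover $\pi(\nabla\phi)=1$ by \eqref{phase}. Hence
\[
Q\big(\Pi V,(\Pi V)^\pm\big)=\kappa^{-1}VV^\pm\,\mathfrak m(\nabla\phi,\pm\nabla\phi)+O(\mu A^2/\kappa^2).
\]
By \eqref{diag}, the main term with the sign $+$ vanishes, and
\[
Q(w,w)=\frac{a^2e(\nabla\phi)}{\kappa|\nabla\phi|^3}+O(L\mathfrak e)=(\mathrm{Id}+E)b+O(L\mathfrak e).
\]
As $\norm{b}\lesssim A^2/\kappa$, the second bound in \eqref{E} gives $\norm{R_{\rm osc}}\lesssim L\mathfrak e$.

\subsubsection{Transport error}
Let $J$ be the convolution kernel of $\Pi_i$ on $\R^2$. Since $u$ is divergence-free,
\[
[u\cdot\nabla,\Pi_i]V_i(x)=\int\nabla J(y)\cdot\big(u(x)-u(x-y)\big)V_i(x-y)\dd y .
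\]
This is bounded by $C\norm{\nabla u}\norm{V_i}\lesssim\lambda A^2$. The phases are transported by $u$, so \eqref{amp} gives $\norm{\partial_tw+u\cdot\nabla w}\lesssim L\mu A^2$. Also $\norm{\cR^\perp w\cdot\nabla\theta}\lesssim\lambda A^2$. These functions have frequencies $\kappa/4\leq|k|\leq4\kappa$. Thus $\norm{R_{\rm tr}}\lesssim L\mu A^2/\kappa^2=L^2\mathfrak e$.

\subsubsection{Corrector error}
By \eqref{S}, \eqref{H} and \eqref{h},
\[
\norm{R_{\rm cor}}\lesssim\norm{h}_{B^0}\norm{h+2w}_{B^{-1}}+\norm{F_\Gamma}\lesssim\mathfrak e .
\]

\subsubsection{Dissipation error}
By \eqref{R1} and \eqref{H},
\[
\norm{R_{\rm dis}}\lesssim\nu\kappa^\gamma\Big(\frac{A}{L\mu\kappa}+\frac A{\kappa^2}\Big)\lesssim\frac{\lambda A}K\cdot\frac A{\lambda\kappa}=\mathfrak e .
\]
This proves the proposition.\qed

\subsection{An explicit choice of controls}\label{sec:controls}
Let $s\geq1/2$ satisfy \eqref{range}. If $\nu=0$ we may take $\gamma=0$, so in all cases $\eta=2-s-\gamma>0$. Fix $\Gamma$ with $\Gamma(1-s)\geq2$. Let $\lambda_0\geq1$ be a power of two and $\lambda_q=K^q\lambda_0$.

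For later use we allow a force $f$ on the right-hand side of \eqref{main}. Suppose that
\[
\Lambda z=\sum_{q\geq0}\zeta_q,\qquad f=\sum_{q\geq0}f_q,
\]
where $\zeta_q$ and $f_q$ are admissible of degree at most $2\lambda_q$. The first series is to converge almost surely in $L^2_\loc(\R;\dot H^{-1/2})$, and the second in distributions. Two such decompositions are specified below.

Start from $\theta_{-1}=p_{-1}=0$ and $R'_{-1}=0$. For $q\geq0$ define
\begin{align*}
\theta_q&=\theta_{q-1}+p_{q-1}+\zeta_q,\\
R^{\rm sto}_q&=S(2\theta_{q-1}+2p_{q-1}+\zeta_q,\zeta_q)-\cD^{-1}f_q,\qquad R_q=R'_{q-1}+R^{\rm sto}_q,\\
A_q&=\lambda_q^{-1}(1+K\nu\lambda_{q+1}^\gamma)+\big(\norm{\theta_q}_{B^0}+(\lambda_{q+1}\norm{R_q})^{1/2}\big)^* .
\end{align*}
Then \eqref{R1} and \eqref{R2} hold by definition for $(\lambda_q,\theta_q,R_q,A_q)$. Let $(p_q,R'_q)$ be the output of Proposition~\ref{prop:step}. By induction from \eqref{stepeq},
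\begin{equation}\label{relaxed}
(\partial_t+\nu\Lambda^\gamma)\sum_{r<q}p_r+N(\theta_q,\theta_q)=\sum_{r\leq q}f_r+\cD R_q .
\end{equation}

Put $c_q=\lambda_q^{s-1}A_q$ and $c_{-1}=0$. By \eqref{stepest} and $A_{q-1}^*=A_{q-1}$, the terms $\theta_{q-1}$, $p_{q-1}$ and $R'_{q-1}$ contribute at most $C_0LA_{q-1}$ to $A_q$, where $C_0=C_0(\Gamma,\gamma)$. We now fix $L$ so large that also $L\geq4C_0$. Then $C_0LK^{s-1}\leq1/4$. From here on, constants may depend on $s,\gamma,\nu$, and hence on $K$, but not on $\lambda_0$. We have shown that
\begin{equation}\label{rec}
c_q\leq\tfrac14c_{q-1}+C\lambda_q^{-\eta}+C\Big(\lambda_q^{s-1}\norm{\zeta_q}_{B^0}+\lambda_q^{s-1/2}\norm{R_q^{\rm sto}}^{1/2}\Big)^* .
\end{equation}

\begin{lemma}\label{lem:conv}
Suppose that almost surely $\sum_qc_q(t)<\infty$ for all $t\in\N$. Then $g=\Lambda^{-1}\sum_qp_q$, extended by zero to $t<0$, is an adapted weak solution with force $f$. It has paths in $C(\R;B^s)$, and for $t\geq-1$,
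\[
\norm{g}_{\tC_tB^s}+\lambda_0^s\norm{g}_{C_tL^\infty}\lesssim\sum_qc_q(t+1).
\]
\end{lemma}
\begin{proof}
By \eqref{stepest}, the function $\Lambda^{-1}p_q$ has degree at most $2\lambda_{q+1}$ and
\begin{equation}\label{pq}
\norm{\Lambda^{-1}p_q}_{B^0}\lesssim\lambda_q^{-s}c_q .
\end{equation}
Moreover $c_q(t')\leq e^{t-t'}c_q(t)$ for $t'\leq t$. This gives the bound and locally uniform convergence in $B^s$. Further, $\norm{R_q}\leq\lambda_q^{1-2s}c_q^2\to0$ locally uniformly, and $\theta_q\to\Lambda(g+z)$ in $L^2_\loc\dot H^{-1/2}$. By \eqref{Nhat} we may pass to the limit in \eqref{relaxed}. As $p_r(0)=0$, that identity holds in distributions on all of $\R$ after extension by zero.
\end{proof}

The next theorem contains Theorem~\ref{thmB}(a) as the case $f=0$, $\lambda_0=1$.

\begin{theorem}\label{thm:force}
Let $s\geq1/2$ satisfy \eqref{range}. For admissible $z$ and $f$ put
\[
\mathfrak n_j=2^{js}\norm{\Delta_jz}+\big(2^{j(2s-3)}\norm{\Delta_jf}\big)^{1/2},\qquad\mathfrak N_t=\sum_j\sup_{[t,t+1]}\mathfrak n_j,
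\]
and assume $\mathfrak N_t<\infty$ almost surely for every $t$. For each power of two $\lambda_0\geq1$ there is an adapted weak solution $g\in C(\R;B^s)$ with force $f$, vanishing for $t\leq0$, such that
\[
\norm{g}_{\tC_tB^s}+\lambda_0^s\norm{g}_{C_tL^\infty}\leq C(s,\gamma,\nu)\,\lambda_0^{s-1/2}\Big(1+\sum_{i\geq0}e^{-i}\mathfrak N_{t-i}\Big).
\]
\end{theorem}
\begin{proof}
Let $J_0=\{j:2^j\leq\lambda_0\}$ and $J_q=\{j:\lambda_{q-1}<2^j\leq\lambda_q\}$ for $q\geq1$. Let $\zeta_q$, $f_q$ and $n_q$ be the sums over $j\in J_q$ of $\Delta_j\Lambda z$, $\Delta_jf$ and $\mathfrak n_j$, respectively. For $q\geq1$,
\[
\norm{\zeta_q}_{B^0}+\lambda_q\norm{\zeta_q}_{B^{-1}}\lesssim\lambda_q^{1-s}n_q,\qquad\norm{\cD^{-1}f_q}\lesssim\lambda_q^{1-2s}n_q^2 .
\]
Since $\norm{\theta_{q-1}+p_{q-1}}_{B^0}\lesssim\lambda_q^{1-s}c_{q-1}$, the first bound in \eqref{S} gives
\[
\norm{R^{\rm sto}_q}\lesssim\lambda_q^{1-2s}(c_{q-1}+n_q)n_q .
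\]
For $q=0$ we have $\norm{\zeta_0}_{B^0}\lesssim\lambda_0^{1-s}n_0$. The second bound in \eqref{S} and $s\geq1/2$ give $\norm{R_0^{\rm sto}}\lesssim n_0^2$. By Young's inequality, \eqref{rec} becomes
\begin{equation}\label{rec2}
c_0\lesssim1+\lambda_0^{s-1/2}n_0^*,\qquad c_q\leq\tfrac12c_{q-1}+C(\lambda_q^{-\eta}+n_q^*)\quad(q\geq1).
\end{equation}
Therefore $\sum_qc_q\lesssim\lambda_0^{s-1/2}(1+\sum_j\mathfrak n_j^*)$. Finally $\sum_j\mathfrak n_j^*(t+1)\leq\sum_{i\geq0}e^{-i}\mathfrak N_{t-i}$, and this sum has only finitely many non-zero terms. Apply Lemma~\ref{lem:conv}.
\end{proof}

For Theorem~\ref{thmA} we insert the noise only at a sparse set of steps, which depends on the time interval.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $s=1/2$ and $f_q=0$. Let $X=B^{1/2}_{\infty,2}$ and $Z=\norm{z}_{L^m_\omega C_\loc X}$. If $Z=0$, take $g=0$. Otherwise choose $\lambda_0$ with $\lambda_0^{-\eta}\leq Z$.

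The operators $P_{\leq\lambda}$ are uniformly bounded on $X$ and converge strongly to the identity. A c\`adl\`ag path has relatively compact range on bounded intervals. By dominated convergence, for each $l\in\N_0$ there are deterministic integers $0\leq q(l,0)<q(l,1)<\cdots$ such that $P_{l,i}=P_{\leq\lambda_{q(l,i)}}$ satisfies
\[
\big\lVert\norm{z-P_{l,i}z}_{C_lX}\big\rVert_{L^m(\Omega)}\leq2^{-i}Z .
\]
Put $P_{l,-1}=0$. On $[l,l+1)$ set $\zeta_{q(l,i)}=(P_{l,i}-P_{l,i-1})\Lambda z$, and $\zeta_q=0$ for all other $q$. Let $n_q=\norm{\zeta_q}_{B^{-1/2}_{\infty,2}}$ and $Y=\sum_q(n_q^*)^{1/2}$. By Minkowski's inequality,
\begin{equation}\label{Y}
\norm{Y(t)}_{L^{2m}(\Omega)}\lesssim\sum_{0\leq l\leq t}e^{(l-t)/2}\sum_{i\geq0}(2^{-i}Z)^{1/2}\lesssim Z^{1/2}.
\end{equation}

Fix $\bar q$ and put $\Sigma=\sum_{q\leq\bar q}c_q$. We have $\lambda_q^{-1/2}\norm{\zeta_q}_{B^0}\lesssim n_q$ and $\norm{p_r}_{B^{-1/2}}\lesssim c_r$. The second bound in \eqref{S} gives
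\[
\norm{R_q^{\rm sto}}\lesssim\Big(\sum_{r<q}c_r+\sum_{r\leq q}n_r\Big)n_q .
\]
As $\sum_rn_r^*\leq Y^2$, it follows that $(\norm{R^{\rm sto}_q}^{1/2})^*\lesssim(\Sigma+Y^2)^{1/2}(n_q^*)^{1/2}$ for $q\leq\bar q$. Summing \eqref{rec}, we find
\[
\Sigma\leq\tfrac14\Sigma+C\big(\lambda_0^{-\eta}+Y^2+(\Sigma+Y^2)^{1/2}Y\big).
\]
Hence $\Sigma\lesssim Z+Y^2$, uniformly in $\bar q$. Lemma~\ref{lem:conv} and \eqref{Y} complete the proof.
\end{proof}

\section{Examples of noises $W$}\label{sec:ex}

\subsection{H\"older and c\`adl\`ag noises}
Part of a rough noise can be moved into the force $f$. This is a pathwise form of the modified Da Prato--Debussche trick of \cite{HLZZ}. For $\alpha=0$, the seminorm $[\cdot]_{C^\alpha_tX}$ below is the oscillation on $[t,t+1]$.

\begin{proposition}\label{prop:holder}
Let $s\geq1/2$ satisfy \eqref{range}, and let $\alpha\in[0,1]$ and $\beta+\alpha(2-s)>s$. Let $W$ be admissible with $W_0=0$, and assume that $X_t=[\Lambda^{\delta-1}W]_{C^\alpha_tB^\beta_{\infty,\infty}}$ is almost surely finite for every $t$. For every $\mathcal F_0$-measurable $\theta_{\rm in}\in B^{s-1}$, equation \eqref{sqg} has an adapted solution, in the time-integrated distributional sense, with $\theta(0)=\theta_{\rm in}$ and
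\[
\norm{\theta}_{\tC_tB^{s-1}}\leq C\Big(1+\norm{\theta_{\rm in}}_{B^{s-1}}+\sum_{i\geq0}e^{-i}X_{t-i}\Big),\qquad t\geq0 .
\]
Here $C$ depends only on $s,\gamma,\nu,\alpha,\beta$.
\end{proposition}
\begin{proof}
Let $Y_j=\Delta_j\Lambda^{\delta-1}W$, $\tau_j=2^{-j(2-s)}$ and $\bar Y_j(t)=\tau_j^{-1}\int_{t-\tau_j}^tY_j$. In place of the stochastic convolution take, for $t\geq0$,
\[
z=e^{-\nu t\Lambda^\gamma}\Lambda^{-1}\theta_{\rm in}+\sum_j(Y_j-\bar Y_j),\qquad f=\Lambda\sum_j\big(\partial_t\bar Y_j-\nu\Lambda^\gamma(Y_j-\bar Y_j)\big).
\]
On $[t,t+1]$,
\[
\norm{Y_j-\bar Y_j}+\tau_j\norm{\partial_t\bar Y_j}\lesssim2^{-j\beta}\tau_j^\alpha(X_{t-1}+X_t).
\]
Since $\nu2^{j\gamma}\lesssim\tau_j^{-1}$, the $j$-th summands contribute at most
\[
C\big(\epsilon_j+\epsilon_j^{1/2}\big)(1+X_{t-1}+X_t),\qquad\epsilon_j=2^{j(s-\beta-\alpha(2-s))},
\]
to $\mathfrak N_t$. This is summable in $j$. By \eqref{heat}, the initial value contributes at most $C\norm{\theta_{\rm in}}_{B^{s-1}}$. Let $g$ be given by Theorem~\ref{thm:force} with $\lambda_0=1$. Since $(\partial_t+\nu\Lambda^\gamma)\Lambda z+f=\Lambda^\delta\dot W$ for $t>0$, the process $\theta=\Lambda(g+z)$ is as claimed.
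\end{proof}

\begin{example}
Let $W$ be a cylindrical fractional Brownian motion on mean-free $L^2(\T^2)$ with Hurst index $\mathsf H\in(0,1)$. For $\alpha<\mathsf H$ and $\beta<-\delta$, the variables $X_t$ have Gaussian tails uniformly in $t$, by the theorems of Kolmogorov and Fernique and stationarity of increments. Suppose that \eqref{range} holds and
\[
\delta<\mathsf H(2-s)-s .
\]
For deterministic $\theta_{\rm in}\in B^{s-1}$ we obtain a solution with $\sup_{t\geq0}\mathbb E\exp(\epsilon\norm{\theta}^2_{C_tB^{s-1}})<\infty$ for some $\epsilon>0$. For $\mathsf H=s=1/2$ the condition is $\delta<1/4$. Existence in that range is due to \cite{HLZZ}, while the square-exponential moments of \cite[Section 4.1]{BLW} require $\delta<-1$. The choice $\alpha=0$ in Proposition~\ref{prop:holder} covers noises with jumps, such as L\'evy processes, without any moment assumption.
\end{example}

\subsection{Noises for which the bound is attained}
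Fix $\chi\in C_c^\infty((0,1))$ with $\chi(1/2)=1$.

\begin{proposition}\label{prop:lower}
Let $1/2\leq s<1$. There is $c>0$ with the following property. For $\lambda\in\N$, $a\geq a_0(\lambda)$ and
\[
z=a\lambda^{-s}\chi(t)(\cos\lambda x_1+\cos2\lambda x_2),
\]
every weak solution satisfies $\sup_{[0,1]}\norm{g}_{\dot H^s}\geq ca$.
\end{proposition}
\begin{proof}
Let $G$ be this supremum and $n=(\lambda,2\lambda)$. By \eqref{symbol}, the $n$-th Fourier coefficient of $N(\Lambda z,\Lambda z)$ equals $-\frac12a^2\lambda^{3-2s}\chi^2$. Integrate the $n$-th coefficient of \eqref{main} over $[0,1]$ and use \eqref{Nhat}. This gives $a^2\leq C(aG+G^2)+C_\lambda G$, with $C$ independent of $\lambda$. The claim follows for $a\geq C_\lambda$.
\end{proof}

The norm of this $z$ in $C^k_tB^{s'}$ is $O(a\lambda^{s'-s})$ for every $k$. Hence no bound on $g$ in $B^s$ can be sublinear in $z$, and no linear bound can use a spatial exponent $s'<s$.

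\subsection{Noises for which linear control fails}
We let a shear flow carry two strong vortices of opposite sign along the same closed line. The force that creates and sustains them oscillates quickly at each fixed point, so its time integral is much smaller than the vortices. In the next lemma $\nu,\gamma\geq0$ are arbitrary.

\begin{lemma}\label{lem:res}
Let $\alpha\in(0,1)$, $M\in\N$, $1\leq\beta<2-\alpha$ and $C_1>0$. There are smooth deterministic functions $z,\bar g$ of bounded degree, vanishing for $t\leq0$, such that $\bar g$ solves \eqref{main} and
\[
\norm{\bar g(1/2)}\geq C_1Z^\beta,\qquad Z=1+\sup_t\norm{z}_{C^\alpha_tC^M_x}<\infty .
\]
Moreover, $z$ is the convolution associated with a smooth path $W$.
\end{lemma}
\begin{proof}
Fix a large integer $\ell$, on which implicit constants may depend. Let $V$ be a real radial Schwartz function on $\R^2$ with $V(0)=1$ and Fourier support in $\{1\leq|k|\leq2\}$. For small $r>0$ put
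\[
V_r(x)=\sum_{y\in\pi\Z\times2\pi\Z}(-1)^{y_1/\pi}V\Big(\frac{x-y}r\Big).
\]
By Poisson summation, $V_r$ has degree at most $2/r$ and contains only modes with $k_1$ odd. Also $\Lambda^{-1}V_r$ is the analogous sum built from the radial Schwartz function $r\Lambda^{-1}V$. In the resulting double sum for $N(V_r,V_r)$, the diagonal terms vanish by radial symmetry. The other terms involve centres at distance at least $\pi$. Rapid decay therefore gives $\norm{N(V_r,V_r)}\lesssim r^\ell$.

The function $U(x_2)=\operatorname{Re}\big(1-(1-e^{\ii x_2})^{\ell+1}\big)$ is mean-free. Let $\Theta(x_2)$ be mean-free with $\partial_2\Theta=-\Lambda U$. Then $\cR^\perp\Theta=(U,0)$ and $N(\Theta,\Theta)=0$. At $x_2\in2\pi\Z$, the function $U-1$ vanishes to order at least $\ell+1$. As $\Lambda=-\ii\partial_2$ on positive frequencies, $\partial_2\Theta$ vanishes there to order at least $\ell$. Hence
\[
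\norm{2N(\Theta,V_r)-\partial_1V_r}=\norm{(U-1)\partial_1V_r+\cR^\perp V_r\cdot\nabla\Theta}\lesssim r^\ell .
\]

Let $\tilde\chi\in C_c^\infty((0,1))$ equal one on the support of $\chi$. For large $c$ set $r=c^{-4/\ell}$ and
\[
\tilde V(t,x)=V_r(x_1-ct,x_2),\qquad\bar\theta=c\tilde\chi\Theta+c^{2-\alpha}\chi\tilde V .
\]
Then $(\partial_t+\nu\Lambda^\gamma)\bar\theta+N(\bar\theta,\bar\theta)=F_1+F_2+F_3$, where
\begin{gather*}
F_1=(\partial_t+\nu\Lambda^\gamma)(c\tilde\chi\Theta),\qquad F_2=c^{2-\alpha}(\chi'+\nu\chi\Lambda^\gamma)\tilde V,\\
F_3=c^{3-\alpha}\chi\big(2N(\Theta,\tilde V)-\partial_1\tilde V\big)+c^{4-2\alpha}\chi^2N(\tilde V,\tilde V).
\end{gather*}
These functions are supported in $0<t<1$ and have degree at most $4/r$. Moreover $\norm{F_3}\lesssim c^4r^\ell=1$. Define
\[
z_i(t)=\Lambda^{-1}\int_0^te^{-\nu(t-t')\Lambda^\gamma}F_i(t')\dd t',\qquad z=z_1+z_2+z_3 .
\]
This $z$ corresponds to $W=\Lambda^{-\delta}\int_0^t(F_1+F_2+F_3)$, and $\bar g=\Lambda^{-1}\bar\theta-z$ solves \eqref{main}.

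We have $z_1=c\tilde\chi\Lambda^{-1}\Theta$. We estimate $z_2$ and $z_3$ mode by mode, which costs a factor $r^{-D}$ with $D=D(M,\gamma)$ independent of $\ell$. Each mode of $\tilde V$ carries the factor $e^{-\ii k_1ct}$ with $|k_1|\geq1$. One integration by parts in time thus gains a factor $c^{-1}$ in $z_2$. Uniformly in $t$ we obtain
\[
c\norm{z_2}_{C^M_x}+\norm{\partial_tz_2}_{C^M_x}\lesssim c^{2-\alpha}r^{-D},\qquad\norm{z_3}_{C^M_x}+\norm{\partial_tz_3}_{C^M_x}\lesssim r^{-D}.
\]
By interpolation in time, $Z\lesssim cr^{-D}=c^{1+4D/\ell}$.

On the other hand, $\norm{V_r}\geq1/2$ for small $r$. Bernstein's inequality gives $\norm{\Lambda^{-1}V_r}\gtrsim r$, and so
\[
\norm{\bar g(1/2)}\geq C^{-1}c^{2-\alpha-4/\ell}-Cc^{1+4D/\ell}.
\]
Choose $\ell$ with $\beta(1+4D/\ell)<2-\alpha-4/\ell$, and then take $c$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(b)]
By Lemma~\ref{lem:res} there are $(z_n,\bar g_n,Z_n)$, $n\in\N$, with $\norm{\bar g_n(1/2)}\geq2^nZ_n$. Let $\mathsf n$ be an $\mathcal F_0$-measurable random integer with $\mathbb P(\mathsf n=n)$ proportional to $2^{-n}Z_n^{-m}$, and put $z=z_{\mathsf n}$. Then
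\[
\mathbb EZ_{\mathsf n}^m<\infty,\qquad\mathbb E\norm{\bar g_{\mathsf n}(1/2)}^m=\infty .
\]
Suppose $g\in C(\R;B^s)$ is a weak solution with finite norm in $L^m_\omega C_\loc B^s$. If $\nu>0$, Lemma~\ref{lem:comp}(i) gives $\mathbb E\norm{g(0)}_{\dot H^{1/2}}\leq Ce^{-\nu t}$ for every $t\geq0$, so $g(0)=0$ almost surely. If $\nu=0$, this is assumed. By Lemma~\ref{lem:comp}(ii), $g(1/2)=\bar g_{\mathsf n}(1/2)$ almost surely, a contradiction.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Moments and tails}
Minkowski's inequality applied to \eqref{pathwise} gives the following.

\begin{corollary}
The solution of Theorem~\ref{thmB}(a) satisfies, for all $m\in[1,\infty]$ simultaneously,
\[
\norm{g}_{L^m_\omega\tC_\loc B^s}\leq C(s,\gamma,\nu)\big(1+\norm{z}_{L^m_\omega\tC_\loc B^s}\big).
\]
In particular, uniform sub-Gaussian bounds pass from $z$ to $g$.
\end{corollary}

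\subsection{Non-uniqueness}

\begin{corollary}
In the setting of Theorem~\ref{thmB}(a), let $\bar g\in C_c^\infty((0,\infty)\times\T^2)$ be mean-free. Then $\bar g$ is almost surely a locally uniform limit of adapted weak solutions in $C(\R;B^s)$ that vanish for $t\leq0$. In particular, there are infinitely many such solutions.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:force} to $z+\bar g$ and $f=-(\partial_t+\nu\Lambda^\gamma)\Lambda\bar g$. If $g$ is the resulting solution, then $\bar g+g$ solves \eqref{main}, and $\norm{g}_{C_tL^\infty}=O(\lambda_0^{-1/2})$ as $\lambda_0\to\infty$.
\end{proof}

For $z=0$ and $\nu=0$ this recovers the existence of non-conservative solutions for all $s<1$, which was proved in \cite{DGR,IL}.

\subsection{H\"older spaces and critical dissipation}
In $C^s_x=B^s_{\infty,\infty}$ the Chemin--Lerner norm is not needed. In contrast to Theorem~\ref{thmB}(b), the endpoint $\gamma=2-s$ is allowed.

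\begin{corollary}
Let $1/2<s<1$, and let $\nu=0$ or $\gamma\leq2-s$. Let $z$ be admissible and locally bounded in $C^s_x$. Then there is an adapted weak solution, vanishing for $t\leq0$, with
\[
\norm{g(t)}_{C^s_x}\leq C(s,\gamma,\nu)\Big(1+\sup_{t'\leq t}e^{t'-t}\norm{z(t')}_{C^s_x}\Big).
\]
\end{corollary}
\begin{proof}
Take $f=0$ and $\lambda_0=1$. The derivation of \eqref{rec2} is valid for $\eta\geq0$ and gives $\sup_qc_q\lesssim1+\sup_{t'\leq t}e^{t'-t}\norm{z(t')}_{C^s_x}$. By \eqref{pq},
\[
\norm{\Delta_jg}\lesssim\sum_{\lambda_q\gtrsim2^j}\lambda_q^{-s}c_q\lesssim2^{-js}\sup_qc_q .
\]
Since $s>1/2$, the series for $g$ converges locally uniformly in $B^{1/2}$, and $\norm{R_q}\leq\lambda_q^{1-2s}c_q^2\to0$. We pass to the limit as in Lemma~\ref{lem:conv}.
\end{proof}

\appendix
\section{Auxiliary results}
The following lemma combines a perturbative regularity argument in a critical space with a relative Hamiltonian estimate. For related uses of the Hamiltonian see \cite{IV,IM24} and \cite[Appendix C]{Dai}.

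\begin{lemma}\label{lem:comp}
Let $s\geq1/2$ and suppose \eqref{range} fails. Let $z,\bar g$ be smooth functions of bounded degree that vanish for $t\leq0$ and satisfy \eqref{main}. Let $g\in C(\R;B^s)$ solve \eqref{main} with the same $z$. Then:
\begin{enumerate}
\item[(i)] $\norm{g(0)}_{\dot H^{1/2}}\leq e^{-\nu t}\norm{g(-t)}_{\dot H^{1/2}}$ for $t\geq0$;
\item[(ii)] if $g(0)=0$, then $g=\bar g$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: $\theta=\Lambda(g+z)$ is locally bounded in $B^0$.}
This is clear if $s\geq1$. Otherwise $\sigma=1-s\in(0,1/2]$, $\nu>0$ and $\gamma\geq1+\sigma$. Fix $\varphi\in C_c^\infty(\R)$ and put $y_n=\sup_t\norm{\varphi\Delta_n\theta}\lesssim2^{n\sigma}$. Constants may now depend on $\varphi$, $\theta$ and $z$. The function $(\partial_t+\nu\Lambda^\gamma)\theta+N(\theta,\theta)$ is smooth and of bounded degree. Duhamel's formula for $\varphi\Delta_n\theta$, together with \eqref{heat} and \eqref{Nblock}, gives
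\begin{equation}\label{duh}
y_n\lesssim2^{-n}+2^{n(1-\sigma)}\sup_{t\in\operatorname{supp}\varphi}\sum_{l\geq n-3}2^{-l}\Big(\sum_{j\leq l}\norm{\Delta_j\theta(t)}\Big)\sum_{k\leq l}y_k .
\end{equation}
Let $v(i)=\max(2^{i\sigma},2^{i\sigma/4})$ for $i\in\Z$, and $Y_n=\sup_{k\geq0}y_k/v(k-n)<\infty$. As $v$ is submultiplicative, $Y_k\leq v(k-n)Y_n$. For $l\geq n-3$ we have $\sum_{k\leq l}y_k\lesssim2^{(l-n)\sigma}Y_n$.

Put $\epsilon_l(t)=2^{-l\sigma}\sum_{j\leq l}\norm{\Delta_j\theta(t)}$. Since $2\sigma\leq1$, the last term of \eqref{duh} is at most
\[
CY_n\sup_{t\in\operatorname{supp}\varphi}\sum_{l\geq n-3}\epsilon_l(t).
\]
The map $t\mapsto(\epsilon_l(t))_l$ is continuous into $\ell^1$, so this supremum tends to zero as $n\to\infty$. After enlarging $C$, we get $y_n\leq C+Y_n/2$ for all $n$. It follows that
\[
Y_n\leq\sup_{k\geq0}\frac{C+Y_k/2}{v(k-n)}\leq C2^{n\sigma/4}+\tfrac12Y_n,
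\]
and hence $y_n\lesssim2^{n\sigma/4}$. As $\varphi$ was arbitrary, $\norm{\Delta_n\theta}\lesssim2^{n\sigma/4}$ locally uniformly in time. Inserting this in \eqref{duh} gives $y_n\lesssim2^{-n\sigma/2}$, which is summable.

\emph{Step 2: the relative Hamiltonian.}
Let $\bar\theta=\Lambda(\bar g+z)$, $w=\theta-\bar\theta$ and $w_\lambda=P_{\leq\lambda}w$. Then
\[
(\partial_t+\nu\Lambda^\gamma)w+N(w_\lambda,w_\lambda+2\bar\theta)+N(w-w_\lambda,w+w_\lambda+2\bar\theta)=0 .
\]
We test with $\Lambda^{-1}w_\lambda$. The identity $\langle N(a,a),\Lambda^{-1}a\rangle=0$ for smooth $a$, and its linearization, give
\[
\langle N(w_\lambda,w_\lambda+2\bar\theta),\Lambda^{-1}w_\lambda\rangle=-\langle N(w_\lambda,w_\lambda),\Lambda^{-1}\bar\theta\rangle .
\]
By \eqref{Nhat}, this is bounded in modulus by $\bar C(t)\norm{w}^2_{\dot H^{-1/2}}$, where $\bar C$ is locally bounded and vanishes for $t\leq0$. By Lemma~\ref{lem:S}, the remaining nonlinear term contributes at most
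\[
C\norm{w-w_\lambda}_{B^{-1}}\norm{w+w_\lambda+2\bar\theta}_{B^0}\norm{w_\lambda}_{B^1}\lesssim\norm{w-w_\lambda}_{B^0}\big(\norm{w}_{B^0}+\norm{\bar\theta}_{B^0}\big)^2 .
\]
By Step 1 and dominated convergence, this tends to zero in $L^1_\loc(\R)$ as $\lambda\to\infty$. Since $|k|^\gamma\geq1$ for $k\neq0$, we obtain, in distributions,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{w}^2_{\dot H^{-1/2}}\leq(\bar C(t)-\nu)\norm{w}^2_{\dot H^{-1/2}} .
\]
Both claims follow from Gr\"onwall's lemma.
\end{proof}

\end{document}
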